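\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\ov}{\overline}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1:}]}{\qed\end{trivlist}}

\title{A refinement and a converse of Andrews' theorem for overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse extended a partition theorem of Andrews to overpartitions, and later gave a version in $2^r-1$ colours with generating function $\prod_{c=1}^r(-u_c;q)_\infty/(du_c;q)_\infty$. We give a bijective proof, which shows that the same overpartitions generate $\prod_{c=1}^r(-x_c;q)_\infty/(y_c;q)_\infty$, with $2r$ independent parameters. We then determine all the difference conditions of the same form which lead to Dousse's product. Their number grows doubly exponentially with $r$.
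\end{abstract}

\maketitle

\section{Introduction}
A partition of $n$ is a way of writing $n$ as a sum of weakly decreasing positive integers, called parts. In an overpartition, one is also free to overline the first part of each size. Thus $3$ has eight overpartitions: $3$, $\ov 3$, $2+1$, $\ov2+1$, $2+\ov1$, $\ov2+\ov1$, $1+1+1$ and $\ov1+1+1$. We write $\chi(\ov{\lambda_i})=1$ if the part $\lambda_i$ is overlined and $\chi(\ov{\lambda_i})=0$ if not, and $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$.

Our starting point is an identity of Schur~\cite{Schur} from 1926.

\begin{theorem}[Schur]
\label{schur}
Every $n$ has as many partitions into distinct parts not divisible by $3$ as partitions in which parts differ by at least $3$ and multiples of $3$ differ by at least $6$.
\end{theorem}

Andrews~\cite{Andrews} placed this identity in an infinite family, and Lovejoy~\cite{Lovejoy} extended it to overpartitions. Dousse~\cite{Dousse1} found the following common generalisation. Take positive integers $a(1),\dots,a(r)$, each larger than the sum of the preceding ones, and $N\geq a(1)+\cdots+a(r)$. Let $A_N$ be the set of positive integers congruent modulo $N$ to some $a(c)$, and $A'_N$ the set of those congruent to a non-empty sum of distinct $a(c)$. For such a sum $\alpha$, let $w(\alpha)$ be its number of summands and $v(\alpha)$ its least summand. Finally, $\beta_N(m)\in\{1,\dots,N\}$ is the residue of $m$ modulo $N$.

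\begin{theorem}[Dousse]
\label{dousse}
Among the overpartitions of $n$ with $k$ non-overlined parts, let $D(A_N;k,n)$ count those with parts in $A_N$, and let $E(A'_N;k,n)$ count those with parts in $A'_N$ which satisfy
\begin{equation}
\label{uncoloured}
\lambda_i-\lambda_{i+1}\geq N\left(w(\beta_N(\lambda_{i+1}))-1+\chi(\ov{\lambda_{i+1}})\right)+v(\beta_N(\lambda_{i+1}))-\beta_N(\lambda_{i+1}).
\end{equation}
Then $D(A_N;k,n)=E(A'_N;k,n)$.
\end{theorem}

(We quote \eqref{uncoloured} from~\cite{Dousse3}, as a bracket is misplaced in~\cite{Dousse1}.) The strongest known form of this theorem uses the weighted words of Alladi and Gordon~\cite{AG1}. Call the elements of $I=\{1,\dots,r\}$ \emph{letters} and the non-empty subsets of $I$ \emph{colours}. Put $u^S=\prod_{c\in S}u_c$, and let $\delta_0(S,T)$ be $1$ if $\max S<\min T$ and $0$ otherwise. Let $\cE$ be the set of overpartitions $\lambda=(\lambda_1,\dots,\lambda_s)$, $s\geq0$, into non-negative parts with colours $S_1,\dots,S_s$, such that
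\begin{equation}
\label{diff}
\lambda_i-\lambda_{i+1}\geq |S_{i+1}|-1+\delta_0(S_i,S_{i+1})+\chi(\ov{\lambda_{i+1}}).
\end{equation}
We write $|\lambda|$ for the sum of the parts, $k(\lambda)$ for the number of non-overlined parts, and $u^\lambda=u^{S_1}\cdots u^{S_s}$.

\begin{theorem}[Dousse~\cite{Dousse3}]
\label{coloured}
We have
\begin{equation}
\label{product}
\sum_{\lambda\in\cE}u^\lambda d^{k(\lambda)}q^{|\lambda|}=\prod_{c=1}^r\frac{(-u_c;q)_\infty}{(du_c;q)_\infty}.
\end{equation}
\end{theorem}

This contains Theorem~\ref{dousse} and its dual~\cite{Dousse2}, and it yields $r!$ companion identities when the letters are reordered. It was proved with $q$-difference equations. Bijections were found for $d=0$ by Corteel and Lovejoy~\cite{CL}, who discovered that case, and for Lovejoy's theorem, where $r=2$, by Raghavendra and Padmavathamma~\cite{RP}. We know of none for the general case.

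In \eqref{product}, each denominator is tied to a numerator. Lovejoy~\cite{Lovejoy2} for $r=2$, and recently Velenik~\cite{Velenik} for all $r$, showed that a certain subset of $\cE$ generates the product in which only one denominator is kept. Our first theorem makes all the factors independent.

The \emph{word} of $\lambda\in\cE$ is obtained by writing the letters of $S_1$ in increasing order, then those of $S_2$, and so on. Let $\cD$ be the set of finite multisets of non-negative parts, each carrying a single letter and possibly an overline, in which no two overlined parts have the same size and the same letter.

\begin{theorem}
\label{refinement}
There is an explicit size-preserving bijection from $\cE$ to $\cD$ with the following property. If $\lambda$ has word $c_1\cdots c_L$ and $k$ non-overlined parts, then the overlined parts of its image carry the letters $c_1,\dots,c_{L-k}$, and the non-overlined parts carry the letters $c_{L-k+1},\dots,c_L$. Consequently
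\begin{equation}
\label{free}
\sum_{\lambda\in\cE}x_{c_1}\cdots x_{c_{L-k}}\,y_{c_{L-k+1}}\cdots y_{c_L}\,q^{|\lambda|}=\prod_{c=1}^r\frac{(-x_c;q)_\infty}{(y_c;q)_\infty}.
\end{equation}
\end{theorem}

Theorem~\ref{coloured} is the case $x_c=u_c$, $y_c=du_c$. Setting some of the $y_c$ equal to $0$ interprets the product with any prescribed set of denominators, by subsets of $\cE$ different from those of~\cite{Lovejoy2,Velenik}. For Theorem~\ref{dousse} we obtain the following.

\begin{corollary}
\label{residues}
Given an overpartition counted by $E(A'_N;k,n)$, list the summands of $\beta_N(\lambda_1)$ in increasing order, then those of $\beta_N(\lambda_2)$, and so on. Let $k_1+\cdots+k_r=k$. The number of these overpartitions for which each $a(c)$ occurs $k_c$ times among the last $k$ entries of the list, and $l_c$ times among the other entries, equals the number of overpartitions of $n$ with parts in $A_N$ having, for each $c$, exactly $k_c$ non-overlined and $l_c$ overlined parts congruent to $a(c)$ modulo $N$.
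\end{corollary}

Next we vary the difference conditions. A \emph{final segment} of $I$ is a set of the form $\{c\in I: c>c_0\}$, where $0\leq c_0\leq r$.

\begin{theorem}
\label{companions}
Let $P$ be a final segment of $I$. Identity \eqref{product} remains true, with a bijective proof, when \eqref{diff} is replaced by
$$\lambda_i-\lambda_{i+1}\geq |S_i\cap P|+|S_{i+1}\setminus P|-1+\delta_0(S_i,S_{i+1})+\chi(\ov{\lambda_{i+1}}).$$
\end{theorem}

After reordering the letters, this gives $(r+1)!$ companions for $r\geq2$. For $r=2$ and $d=0$, the existence of six companions is due to Alladi and Gordon~\cite{AG2}.

It is then natural to ask for a list of all the companions. By a \emph{system} we mean a finite set of abstract colours $S$, each with a non-constant monomial $u^S$ in $u_1,\dots,u_r$ and an integer $m(S)$, together with an integer matrix $g(S,T)$. The system is \emph{admissible} if the product in \eqref{product} is the sum of $u^\lambda d^{k(\lambda)}q^{|\lambda|}$ over all finite sequences $\lambda$ of coloured, possibly overlined, integers such that
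\begin{equation}
\label{system}
\lambda_s\geq m(S_s),\qquad \lambda_i-\lambda_{i+1}\geq g(S_i,S_{i+1})+\chi(\ov{\lambda_{i+1}}).
\end{equation}
If $\delta$ is a function on pairs of colours with values in $\{0,1\}$, a \emph{$\delta$-chain} is a sequence $(S_1,\dots,S_j)$, $j\geq1$, with $\delta(S_i,S_{i+1})=1$ for all $i<j$.

\begin{theorem}
\label{converse}
Let $r\geq2$. A system is admissible if and only if its colours can be identified with the non-empty subsets $S$ of $I$ so that $u^S=\prod_{c\in S}u_c$, $m(S)=0$ and
\begin{equation}
\label{shape}
g(S,T)=|S\cap P|+|T\setminus P|-1+\delta(S,T),
\end{equation}
where $P\subseteq I$, and $\delta$ takes values in $\{0,1\}$ and has the following two properties.
\begin{enumerate}
\item[(i)] The sets in any $\delta$-chain are pairwise disjoint.
\item[(ii)] For all $U\subseteq I$ and $1\leq j\leq|U|$,
$$\sum_{\substack{\delta\text{-chains }(S_1,\dots,S_j)\\ S_1\cup\cdots\cup S_j=U}}q^{\sum_i(i-1)|S_i|}z^{|S_j\cap P|}=\sum_{\substack{n_1,\dots,n_j\geq1\\ n_1+\cdots+n_j=|U|}}q^{\sum_i(i-1)n_i}z^{\min(n_j,|U\cap P|)}.$$
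\end{enumerate}
\end{theorem}

This is a finite criterion, and it shows that unexpected companions appear as soon as $r\geq4$.

\begin{corollary}
\label{count}
Let $M_r$ be the number of admissible systems, up to renaming the colours. Then $M_2=6$, $M_3=24$ and $M_4=216$, and $\log M_r$ lies between two positive constant multiples of $r^22^r$ for $r\geq2$.
\end{corollary}

Finally, the weight in \eqref{free} is read from the whole word, and one might prefer a weight attached to each part separately. Proposition~\ref{local} shows that no admissible system has such a weight.

Theorem~\ref{refinement} and Corollary~\ref{residues} are proved in Section~2, and Theorem~\ref{companions} in Section~3. Section~4 contains the proof of Theorem~\ref{converse}, and Section~5 those of Corollary~\ref{count} and Proposition~\ref{local}. We do not use Theorems~\ref{schur}--\ref{coloured}.

\section{A bijection preserving the word}

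We give a word to each element of $\cD$ as well. Compare parts first by size and then by letter. List the overlined parts in increasing order, followed by the non-overlined parts in decreasing order, and read off the letters.

Fix a word $W=c_1\cdots c_L$ with $L\geq1$, and an integer $0\leq k\leq L$. Let $\cE(W,k)$ and $\cD(W,k)$ be the sets of elements of $\cE$ and $\cD$ with word $W$ and $k$ non-overlined parts. A position $p<L$ is an \emph{ascent} if $c_p<c_{p+1}$. For $1\leq p\leq L$, let $h_p$ be the number of ascents at positions $\geq p$, and put $h=h_1+\cdots+h_L$. Let $\cR(W,k)$ be the set of integer sequences $\tau=(\tau_1,\dots,\tau_L)$ with
$$-h_1\leq\tau_1<\cdots<\tau_{L-k},\qquad \tau_{L-k+1}\geq\cdots\geq\tau_L\geq0.$$
We regard the first $L-k$ entries as overlined. Thus $\tau$ is an uncoloured overpartition in which overlined parts may be slightly negative.

We compare both $\cD(W,k)$ and $\cE(W,k)$ with $\cR(W,k)$. The first comparison is the usual reduction from the theory of $P$-partitions~\cite{Stanley}; related product formulas for signed words appear in~\cite{NT}. Bijections which preserve the sequence of letters were used by Konan~\cite{Konan} for a different family of identities, whose colours have at most two letters.

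\begin{lemma}
\label{lemmaD}
There is a bijection from $\cD(W,k)$ to $\cR(W,k)$ which lowers the size by $h$.
\end{lemma}
\begin{proof}
The number $h_p-h_{p+1}$ is $1$ if $p$ is an ascent and $0$ if not. Hence non-negative integers $\mu_1,\dots,\mu_L$ are the listed sizes of an element of $\cD(W,k)$ if and only if
$$\mu_{p+1}-\mu_p\geq1-(h_p-h_{p+1})\quad(p<L-k),\qquad \mu_p-\mu_{p+1}\geq h_p-h_{p+1}\quad(L-k<p<L).$$
Since $h_L=0$, these conditions and non-negativity say exactly that $\tau_p=\mu_p-h_p$ defines an element of $\cR(W,k)$.
\end{proof}

\begin{lemma}
\label{lemmaE}
There is a bijection from $\cE(W,k)$ to $\cR(W,k)$ which lowers the size by $h$.
\end{lemma}
\begin{proof}
Choosing colours $S_1,\dots,S_s$ with word $W$ amounts to cutting $W$ into increasing blocks. Let $p_1<\cdots<p_s=L$ be the positions at which the blocks end, and let $J$ be the set of all other positions. Then $J$ can be any set of ascents, and $s=L-|J|$.

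The ascents $p$ with $p_i\leq p<p_{i+1}$ are the $|S_{i+1}|-1$ positions of $J$ in the $(i+1)$th block, together with $p_i$ if $\delta_0(S_i,S_{i+1})=1$. Therefore
$$h_{p_i}-h_{p_{i+1}}=|S_{i+1}|-1+\delta_0(S_i,S_{i+1}).$$
Put $\rho_i=\lambda_i-h_{p_i}$, keeping the overlines. The conditions defining $\cE$ become $\rho_s\geq0$ and $\rho_i-\rho_{i+1}\geq\chi(\ov{\rho_{i+1}})$. So an element of $\cE(W,k)$ is the same as a set $J$ of ascents together with an arbitrary overpartition $\rho$ into $L-|J|$ non-negative parts, $k$ of which are non-overlined.

Now adjoin to $\rho$ an overlined part $-h_p$ for each $p\in J$. The map $p\mapsto-h_p$ is a bijection from the set of ascents to $\{-h_1,\dots,-1\}$. We therefore obtain, after sorting, an element $\tau$ of $\cR(W,k)$, and each $\tau$ arises exactly once: its negative parts determine $J$, and its other parts form $\rho$. Each $h_p$ has been subtracted once, so the size has decreased by $h$.
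\end{proof}

\begin{proof}[Proof of Theorem~\ref{refinement}]
For each $W$ and $k$, compose the bijection of Lemma~\ref{lemmaE} with the inverse of that of Lemma~\ref{lemmaD}, and match the empty overpartitions. In an element of $\cD(W,k)$, the non-overlined parts carry the last $k$ letters of $W$. The right-hand side of \eqref{free} is the generating function of $\cD$, with $x_c$ and $y_c$ marking overlined and non-overlined parts with letter $c$.
\end{proof}

For example, let $\lambda=(\ov7_{2},4_{13},\ov2_{12},1_3)$, where subscripts denote colours. Then $W=213123$, $k=2$, $(h_1,\dots,h_6)=(3,3,2,2,1,0)$ and $J=\{2,4\}$. We find $\rho=(\ov4,2,\ov1,1)$ and $\tau=(\ov{-3},\ov{-2},\ov1,\ov4,2,1)$. The image of $\lambda$ is $(\ov0_2,\ov1_1,\ov3_3,\ov6_1,3_2,1_3)$, which also has size $14$.

\begin{proof}[Proof of Corollary~\ref{residues}]
Replace each part $\lambda_i$ of colour $S_i$ by $N\lambda_i+\alpha_i$, where $\alpha_i=\sum_{c\in S_i}a(c)$. Every element of $A'_N$ arises from exactly one coloured non-negative integer. Condition \eqref{uncoloured} for the new parts reads
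$$N\left(\lambda_i-\lambda_{i+1}-|S_{i+1}|+1-\chi(\ov{\lambda_{i+1}})\right)\geq v(\alpha_{i+1})-\alpha_i.$$
The right-hand side lies strictly between $-N$ and $N$. As each $a(c)$ exceeds the sum of the preceding ones, it is positive exactly when $\max S_i<\min S_{i+1}$. So the condition is equivalent to \eqref{diff}, and it remains to substitute $q\to q^N$, $x_c\to x_cq^{a(c)}$, $y_c\to y_cq^{a(c)}$ in \eqref{free}.
\end{proof}

\section{Constructing companions from negative parts}

Fix a final segment $P$. Let $\cE_P$ be the set of sequences which satisfy \eqref{diff} and $\lambda_s\geq-|S_s\cap P|$, including the empty one. Adding $|S_i\cap P|$ to each $\lambda_i$ maps $\cE_P$ bijectively onto the overpartitions of Theorem~\ref{companions}. We shall split an element of $\cE_P$ into an element of $\cE$ and a negative piece.

\begin{lemma}
\label{negative}
Let $\lambda\in\cE_P$. Then $\lambda_i\geq-|S_i\cap P|$ for all $i$. If $i<s$ and $\lambda_i<0$, then $\lambda_i=-1$, $\lambda_{i+1}=-|S_{i+1}|$, $S_{i+1}\subseteq P$, $\delta_0(S_i,S_{i+1})=0$, and $\lambda_{i+1}$ is not overlined.
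\end{lemma}
\begin{proof}
We use downward induction on $i$. If $\lambda_{i+1}\geq-|S_{i+1}\cap P|$, then \eqref{diff} gives
$$\lambda_i\geq|S_{i+1}\setminus P|-1+\delta_0(S_i,S_{i+1})+\chi(\ov{\lambda_{i+1}})\geq-1.$$
When $\lambda_i<0$, all these inequalities are equalities, which is the second assertion. In that case $\max S_i\geq\min S_{i+1}\in P$, so $S_i$ meets $P$ and $\lambda_i=-1\geq-|S_i\cap P|$.
\end{proof}

A \emph{tail} is an element of $\cE_P$, possibly empty, in which every part has a colour $S\subseteq P$ and size $-|S|$. The bijections in the next two lemmas preserve $|\lambda|$, $u^\lambda$ and $k(\lambda)$.

\begin{lemma}
\label{tails}
Tails are in bijection with finite multisets of parts of size $-1$, each carrying a letter of $P$ and possibly an overline, in which the overlined parts have distinct letters.
\end{lemma}
\begin{proof}
By Lemma~\ref{negative}, a tail with $t\geq1$ parts has colours $\{c_1\},\dots,\{c_{t-1}\},\{c_t,\dots,c_e\}$, where
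\begin{equation}
\label{valley}
c_1\geq\cdots\geq c_t<c_{t+1}<\cdots<c_e,
\end{equation}
and only its first part may be overlined. Conversely, all such sequences with letters in $P$ satisfy \eqref{diff}. The tail has size $-e$, and has $k\in\{t-1,t\}$ non-overlined parts. We send it to $e$ parts of size $-1$ with letters $c_1,\dots,c_e$, and overline all but the first $k$.

To invert the map, list the letters of the non-overlined parts in weakly decreasing order, followed by those of the overlined parts in increasing order. This word has the form \eqref{valley} for exactly one $t$, and the number of non-overlined parts is $t-1$ or $t$.
\end{proof}

\begin{lemma}
\label{join}
The set $\cE_P$ is in bijection with the set of pairs $(\lambda,\theta)$, where $\lambda\in\cE$ and $\theta$ is a tail.
\end{lemma}
\begin{proof}
If the concatenation of $\lambda$ and $\theta$ lies in $\cE_P$, we take it as the image of the pair. Otherwise both are non-empty. Let $S$ be the last colour of $\lambda$ and $T$ the first colour of $\theta$. Condition \eqref{diff} at the junction reads $\lambda_s\geq-1+\delta_0(S,T)+\chi(\ov{\theta_1})$. It fails exactly when $\lambda_s=0$, $\theta_1$ is overlined and $\max S<\min T$. In this case we replace $\lambda_s$ and $\theta_1$ by one part of size $-|T|$ and colour $S\cup T$, overlined if and only if $\lambda_s$ was.

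The condition which \eqref{diff} imposes on the predecessor of a part depends only on the overline of that part, its least letter, and the sum of its size and its number of letters. These are the same for the new part as for $\lambda_s$. The condition on its successor depends only on its size and its largest letter, which are the same as for $\theta_1$. Also $-|T|\geq-|(S\cup T)\cap P|$. So the result lies in $\cE_P$.

Conversely, take an element of $\cE_P$. If it has no negative part, it comes from a pair with empty tail. Otherwise let its first negative part have size $-e$ and colour $V$, so that $e\leq|V\cap P|$. If $e=|V|$, the negative parts form a tail by Lemma~\ref{negative}, and we cut just before them. If $e<|V|$, let $T$ consist of the $e$ largest letters of $V$, so that $T\subseteq P$. We split the part into a part $0$ of colour $V\setminus T$, with the same overline status, and an overlined part $-e$ of colour $T$, and we cut between them. By the previous paragraph and Lemma~\ref{negative}, this gives a pair $(\lambda,\theta)$ whose concatenation is not in $\cE_P$. The two constructions are mutually inverse.
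\end{proof}

\begin{proof}[Proof of Theorem~\ref{companions}]
By Lemmas~\ref{join} and~\ref{tails} and Theorem~\ref{refinement}, $\cE_P$ is in bijection with the set defined like $\cD$, except that parts with a letter in $P$ may also have size $-1$. Add $|S\cap P|$ to every part of colour $S$ on the first side, and $1$ to every part with a letter in $P$ on the second. Both sizes increase by the number of occurrences of letters of $P$, and the second set becomes $\cD$.
\end{proof}

\section{Determining the admissible systems}

In this section we prove Theorem~\ref{converse}. We first eliminate $d$, then find $g$ on pairs of intersecting colours, and finally treat the disjoint pairs. The problem is similar in spirit to the classification of graphical major indices by Foata and Zeilberger~\cite{FZ}. For any system, put $G_0=1$ and
$$G_s=\sum_{S_1,\dots,S_s}u^{S_1}\cdots u^{S_s}\,q^{s\,m(S_s)+\sum_{i<s}i\,g(S_i,S_{i+1})}.$$

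\begin{lemma}
\label{lemmaG}
A system is admissible if and only if it has the same $G_s$ as $\cE$ for all $s$. In that case its colours are the non-empty subsets of $I$, with their usual monomials, and $m=0$.
\end{lemma}
\begin{proof}
Fix the colours and the overlines in \eqref{system}. The excesses in the $s$ inequalities are arbitrary non-negative integers and contribute $1/(q;q)_s$. The $i$th part contributes $d$ if it is not overlined, and $q^{i-1}$ if it is. So the generating function is
$$\sum_{s\geq0}G_s\,\frac{(d+1)(d+q)\cdots(d+q^{s-1})}{(q;q)_s}.$$
Each monomial in the $u_c$ occurs in finitely many $G_s$, and the numerators have distinct degrees in $d$. Hence the generating function determines the $G_s$. Since $\cE$ is admissible by Theorem~\ref{refinement}, the first assertion follows. The second is the equation $\sum_Su^Sq^{m(S)}=\prod_c(1+u_c)-1$ for $G_1$.
\end{proof}

\begin{lemma}
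\label{intersecting}
In an admissible system with $r\geq2$, the set $P=\{b\in I: g(I,I\setminus\{b\})=r-1\}$ satisfies $g(S,T)=|S\cap P|+|T\setminus P|-1$ whenever $S\cap T\neq\emptyset$.
\end{lemma}
\begin{proof}
Fix a letter $c$. For $A,B\subseteq I\setminus\{c\}$, put $f(A,B)=g(A\cup\{c\},B\cup\{c\})$. The corresponding entry for $\cE$ is $|B|$. Comparing coefficients of $u_c^s$ in $G_s$ gives
\begin{equation}
\label{face}
\sum_{A_1,\dots,A_s}u^{A_1}\cdots u^{A_s}q^{X}=\sum_{A_1,\dots,A_s}u^{A_1}\cdots u^{A_s}q^{Y},
\end{equation}
where $X=\sum_{i<s}if(A_i,A_{i+1})$ and $Y=\sum_i(i-1)|A_i|$. Let $Z=\sum_i|A_i|$, and choose the $A_i$ independently and uniformly among the subsets of $I\setminus\{c\}$. By \eqref{face}, $(X,Z)$ and $(Y,Z)$ have the same distribution.

We use Hoeffding's decomposition~\cite{Hoeffding}
$$f(A,B)=f_0+f_1(A)+f_2(B)+f_3(A,B),$$
in which $f_1$ and $f_2$ have mean zero and $f_3$ has mean zero in each variable separately. Then
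$$X-\EE X=\sum_{i<s}\big(if_1(A_i)+(i-1)f_2(A_i)\big)+(s-1)f_2(A_s)+\sum_{i<s}if_3(A_i,A_{i+1}),$$
and these $2s-1$ summands are uncorrelated. With $\varphi=f_1+f_2$ and $\psi(A)=|A|-(r-1)/2$, we get
\begin{align*}
\operatorname{Var}X&=\tfrac{s^3}{3}\left(\EE\varphi^2+\EE f_3^2\right)+O(s^2),&\operatorname{Cov}(X,Z)&=\tfrac{s^2}{2}\,\EE(\varphi\psi)+O(s),\\
\operatorname{Var}Y&=\tfrac{s^3}{3}\,\EE\psi^2+O(s^2),&\operatorname{Cov}(Y,Z)&=\tfrac{s^2}{2}\,\EE\psi^2+O(s).
\end{align*}
Thus $\EE\varphi^2+\EE f_3^2=\EE\psi^2=\EE(\varphi\psi)$. It follows that $\EE(\varphi-\psi)^2+\EE f_3^2=0$, so $f_3=0$.

The constant term of \eqref{face} for $s=2$ gives $f(\emptyset,\emptyset)=0$. Hence $f(A,B)=f(A,\emptyset)+f(\emptyset,B)$, and the case $s=2$ becomes
$$\Big(\sum_Au^Aq^{f(A,\emptyset)}\Big)\Big(\sum_Bu^Bq^{f(\emptyset,B)}\Big)=\prod_{b\neq c}(1+u_b)(1+qu_b).$$
Both factors on the left have constant term $1$ and degree one in each $u_b$, $b\neq c$. By unique factorisation over $\mathbb{Q}(q)$, there is a set $P_c\subseteq I\setminus\{c\}$ such that $f(A,B)=|A\cap P_c|+|B\setminus P_c|$. In particular, for $b\neq c$, the entry $g(I,I\setminus\{b\})$ is $r-1$ if $b\in P_c$ and $r-2$ if not. So $P_c=P\setminus\{c\}$, which gives the formula whenever $c\in S\cap T$.
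\end{proof}

We may therefore restrict our attention to matrices of the form \eqref{shape}, where $\delta$ is integer-valued and vanishes on intersecting pairs. Renaming the letters, we assume that $P$ is a final segment. Put
$$H_s(\delta)=\sum_{S_1,\dots,S_s}u^{S_1}\cdots u^{S_s}\,q^{\sum_i(i-1)|S_i|-s|S_s\cap P|+\sum_{i<s}i\,\delta(S_i,S_{i+1})}.$$
Substituting $qu_c$ for $u_c$ for all $c\in P$ turns $H_s(\delta)$ into $q^{\binom s2}G_s$. By Theorem~\ref{companions} and Lemma~\ref{lemmaG}, the system is admissible if and only if
\begin{equation}
\label{H}
H_s(\delta)=H_s(\delta_0)\qquad\text{for all }s\geq1.
\end{equation}
Setting $u_c=0$ for $c\notin U$ shows that \eqref{H} is inherited by every subset $U$ of the letters, with $P\cap U$ in place of $P$.

\begin{lemma}
\label{zeroone}
If \eqref{H} holds, then $\delta$ takes values in $\{0,1\}$.
\end{lemma}
\begin{proof}
Restricting to the union of two disjoint colours, we only need to treat the numbers $\delta(T,I\setminus T)$, where $\emptyset\neq T\neq I$. Consider the coefficient of $(u^I)^{s-1}$ in \eqref{H}, so that each letter is missing from exactly one $S_i$. Sequences with no two adjacent disjoint sets contribute equally to both sides. In each of the others, $S_i=T$ and $S_{i+1}=I\setminus T$ for some $i$ and $T$, and all remaining sets equal $I$. The exponent of $q$ is then
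$$r\binom s2-s|P|+r-|T|+i\big(\delta(T,I\setminus T)-r\big),$$
with an additional $s|P\cap T|$ if $i=s-1$. Cancel $q^{r\binom s2-s|P|}$, put $q=\exp(\xi/s)$ with $\xi$ real, divide by $s$ and let $s\to\infty$. The sums over $i$ are Riemann sums, and we obtain
$$\sum_T\int_0^1\exp\big(\xi t(\delta(T,I\setminus T)-r)\big)\,dt=\sum_T\int_0^1\exp\big(\xi t(\delta_0(T,I\setminus T)-r)\big)\,dt.$$
Comparing Taylor coefficients in $\xi$, we see that the two families $\delta(T,I\setminus T)-r$ and $\delta_0(T,I\setminus T)-r$ have the same power sums. They are therefore equal as multisets.
\end{proof}

From now on $\delta$ takes values in $\{0,1\}$. The \emph{content} of a chain is the vector $\ell=(\ell_c)_{c\in I}$, where $\ell_c$ of its sets contain $c$. Let
$$K^\delta_{j,\ell}(z)=\sum q^{\sum_i(i-1)|S_i|}z^{|S_j\cap P|},$$
summed over the $\delta$-chains of length $j$ and content $\ell$. A $\delta_0$-chain is obtained by cutting an increasing list of letters into consecutive blocks. Hence conditions (i) and (ii) say precisely that
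\begin{equation}
\label{K}
K^\delta_{j,\ell}=K^{\delta_0}_{j,\ell}\qquad\text{for all }j\text{ and }\ell.
\end{equation}

As in the cluster method of Goulden and Jackson~\cite{GJ}, write $q^{i\delta}=1+(q^i-1)\delta$ in $H_s(\delta)$ and expand. This gives a sum over all ways of dividing $\{1,\dots,s\}$ into intervals and placing a $\delta$-chain on each interval. The chains of content $\ell$ on the interval $\{t+1,\dots,t+j\}$ together contribute the factor
\begin{equation}
\label{block}
\prod_c u_c^{\ell_c}\cdot q^{t|\ell|}\prod_{i=1}^{j-1}(q^{t+i}-1)\cdot
\begin{cases}K^\delta_{j,\ell}(1)&\text{if }t+j<s,\\ K^\delta_{j,\ell}(q^{-s})&\text{if }t+j=s,\end{cases}
\end{equation}
where $|\ell|=\sum_c\ell_c$. In particular, \eqref{K} implies \eqref{H}. Let us prove the reverse implication.

\begin{lemma}
\label{necessary}
If \eqref{H} holds, then so does \eqref{K}.
\end{lemma}
\begin{proof}
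Suppose that the differences $\kappa_{j,\ell}=K^\delta_{j,\ell}-K^{\delta_0}_{j,\ell}$ are not all zero. Restricting to a minimal set of letters for which this is so, we may assume that $\kappa_{j,\ell}\neq0$ implies $\ell_c\geq1$ for every $c\in I$. It also implies $j\geq2$. Note that if some $\ell_c\geq2$, there is no $\delta_0$-chain of content $\ell$, so $\kappa_{j,\ell}=K^\delta_{j,\ell}$.

Call $(j-\ell_c)_{c\in I}$ the \emph{defect} of $(j,\ell)$, and $jr-|\ell|$ the size of the defect. Adjacent sets in a chain are disjoint, so the only chain with zero defect is $(I)$. Choose $(j,\ell)$ with $\kappa_{j,\ell}\neq0$ whose defect $\nu$ has the least possible size $\Delta$.

We claim that no other pair with non-zero $\kappa$ has defect $\nu$. Otherwise, of two such pairs, the one with the greater length would have all entries of its content at least $2$, and there would be a $\delta$-chain $(S_1,S_2,\dots)$ with this length and content. Delete $S_1$. As $S_1\cap S_2=\emptyset$, the letters of $S_2$ are still repeated, so the shorter chain also gives a non-zero $\kappa$. But its defect has size $\Delta-(r-|S_1|)<\Delta$, a contradiction.

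Now take the coefficient of $\prod_cu_c^{s-\nu_c}$ in $H_s(\delta)-H_s(\delta_0)$, using \eqref{block}. The defects of the intervals add up to $\nu$. The terms in which they all have size less than $\Delta$ cancel. In the other terms, one interval has defect $\nu$ and every other interval carries the chain $(I)$. By the claim, only the pair $(j,\ell)$ survives. Put
$$R(z)=z^{|P|}\kappa_{j,\ell}(1/z),\qquad \pi_t=q^{-t\Delta}\prod_{i=1}^{j-1}(q^{t+i}-1).$$
Then $R$ is a non-zero polynomial in $z$ with coefficients in $\mathbb{Z}[q]$. Its exponents are of the form $|P\setminus S_j|$, so its degree is at most $r-1$. After removing the factor $q^{r\binom s2-r\binom j2-s|P|}$, we find
$$R(1)\sum_{t=0}^{s-j-1}\pi_t+\pi_{s-j}R(q^s)=0\qquad(s\geq j).$$
Subtract this equation from the one for $s+1$ and divide by $\pi_{s-j}$. With $z=q^s$, we have $\pi_{s-j+1}/\pi_{s-j}=q^{-\Delta}(z-1)/(q^{1-j}z-1)$, and therefore
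\begin{equation}
\label{qdiff}
(q^{1-j}z-1)\big(R(1)-R(z)\big)+q^{-\Delta}(z-1)R(qz)=0.
\end{equation}
This holds for infinitely many $z\in\mathbb{Q}(q)$, hence identically. Taking $z=0$ gives
\begin{equation}
\label{constant}
R(1)=(1-q^{-\Delta})R(0).
\end{equation}

If some $\ell_c\geq2$, then $R(1)=K^\delta_{j,\ell}(1)$ is positive at $q=1$, which contradicts \eqref{constant}. So $\ell=(1,\dots,1)$ and $\Delta=(j-1)r$. All exponents of $q$ in $R(1)$ then lie between $\binom j2$ and $\binom j2+(j-1)(r-j)$, so any two of them differ by less than $\Delta$. If $R(0)$ were non-zero, the highest and lowest exponents on the right of \eqref{constant} would differ by at least $\Delta$. Hence $R(0)=R(1)=0$.

Finally, let $z^e$ be the lowest power of $z$ in $R$. The coefficient of $z^e$ in \eqref{qdiff} gives $1=q^{e-\Delta}$. Thus $e=\Delta\geq r$, whereas $R$ has degree at most $r-1$. This is the required contradiction.
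\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
An admissible system has the stated form by Lemmas~\ref{lemmaG}, \ref{intersecting}, \ref{zeroone} and~\ref{necessary}. Conversely, in a system of the stated form, $\delta$ vanishes on intersecting pairs by (i). Once the letters are renamed so that $P$ is a final segment, (i) and (ii) give \eqref{K}. This implies \eqref{H}, so the system is admissible.
\end{proof}

\section{Counting and weighting the admissible systems}

\begin{proof}[Proof of Corollary~\ref{count}]
By Lemma~\ref{intersecting}, the matrix $g$ determines $P$, and hence $\delta$. So we count pairs $(P,\delta)$. Condition (ii) for $j=2$ says that, for each $U$ and $1\leq n<|U|$, there is exactly one chain $(S,T)$ with union $U$ and $|T|=n$, and that it satisfies
\begin{equation}
\label{two}
|T\cap P|=\min(n,|U\cap P|).
\end{equation}
This gives the upper bound $M_r\leq2^r(2^r)^{r2^r}$.

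Taking $|U|=2$, we see that $\delta$ defines a tournament on the letters. By (i) it has no cycle, so it is a total order, and by \eqref{two} the set $P$ is a final segment for this order. There are $r!$ possible orders, and we may assume that ours is the usual one.

If $(\{c\},T)$ is a chain, then $c<\min T$, since a letter $b<c$ of $T$ would give a chain $(\{b\},\{c\},T)$ violating (i). By the existence statement above, $(\{c\},T)$ is then a chain whenever $c<\min T$. Now let $(S,T)$ be any chain. If $c=\min(S\cup T)$ were in $T$, the chain $(\{c\},S,T)$ would violate (i). So $\min(S\cup T)\in S$, and symmetrically $\max(S\cup T)\in T$. For $r\leq3$ this forces $\delta=\delta_0$, so that $M_2=3!$ and $M_3=4!$.

In general, start from $\delta_0$, and replace any number of its chains $(S,T)$ with $1\in S$ and $r\in T$ by other pairs of disjoint sets with the same union, the same $|T|$ and the same $|T\cap P|$, again with $1\in S$ and $r\in T$. Before and after the change, the letter $1$ never lies in the second set of a chain of length two, and $r$ never lies in the first. So the pairs concerned belong to no longer chain, and (i) and (ii) are preserved.

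For $r=4$, the only freedom left is to replace $(\{1,2\},\{3,4\})$ by $(\{1,3\},\{2,4\})$. This respects \eqref{two} for four of the five final segments, the exception being $P=\{3,4\}$. Hence $M_4=4!\,(5+4)=216$.

For the lower bound, take $P=\emptyset$. Each $U$ with $1,r\in U$ and $|U|=n+2$ offers $\prod_{i=0}^n\binom ni$ choices, independently of the others. Since $\binom ni\geq2^i$ for $i\leq n/2$, the logarithm of this number is at least a positive constant times $n^2$ when $n\geq2$. At least half of the $2^{r-2}$ sets $U$ have $n\geq(r-2)/2$, and the bound follows.
\end{proof}

\begin{proposition}
\label{local}
Consider an admissible system with $r\geq2$. Give the overlined parts and the non-overlined parts of each colour $S$ two monomials in the $x_c$ and $y_c$, which reduce to $u^S$ and $du^S$ respectively when $x_c=u_c$ and $y_c=du_c$. If each overpartition is weighted by the product of the monomials of its parts, then the generating function is not the product in \eqref{free}.
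\end{proposition}
\begin{proof}
The monomials of the colour $\{c\}$ must be $x_c$ and $y_c$. Put $g_{12}=g(\{1\},\{2\})$ and $g_{21}=g(\{2\},\{1\})$. The coefficient of $u_1u_2$ in $G_2$ shows that $\{g_{12},g_{21}\}=\{0,1\}$. The coefficient of $x_1y_2$ in the generating function is
$$\frac{\varepsilon}{1-q}+\frac{q^{g_{12}}+q^{g_{21}+1}}{(1-q)(1-q^2)},$$
where $\varepsilon\in\{0,1\}$ accounts for the colour $\{1,2\}$. The second numerator is $2q$ or $1+q^2$, so there is a pole at $q=-1$. In \eqref{free}, this coefficient is $1/(1-q)^2$.
\end{proof}

\section{Conclusion}
The overpartitions in Dousse's theorem determine the letters of the overlined and of the non-overlined parts on the product side, and the systems of the form \eqref{system} which generate \eqref{product} are exactly those of Theorem~\ref{converse}. Two questions are left open. First, our bijections cover the $(r+1)!$ systems coming from Theorem~\ref{companions}, while the other admissible systems were obtained through generating functions. It would be interesting to have a uniform bijection for all of them. Second, Lemma~\ref{lemmaG} relies on $d$ being a free parameter. For $d=0$ there are further systems, such as the one with six colours behind G\"ollnitz' theorem~\cite{AAG}, and we do not know how to classify them.

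\begin{thebibliography}{99}

\bibitem{AAG} K. Alladi, G. E. Andrews and B. Gordon, Generalizations and refinements of a partition theorem of G\"ollnitz, \emph{J. Reine Angew. Math.} 460 (1995), 165--188.

\bibitem{AG1} K. Alladi and B. Gordon, Generalizations of Schur's partition theorem, \emph{Manuscripta Math.} 79 (1993), 113--126.

\bibitem{AG2} K. Alladi and B. Gordon, Schur's partition theorem, companions, refinements and generalizations, \emph{Trans. Amer. Math. Soc.} 347 (1995), 1591--1608.

\bibitem{Andrews} G. E. Andrews, A general theorem on partitions with difference conditions, \emph{Amer. J. Math.} 91 (1969), 18--24.

\bibitem{CL} S. Corteel and J. Lovejoy, An iterative-bijective approach to generalizations of Schur's theorem, \emph{European J. Combin.} 27 (2006), 496--512.

\bibitem{Dousse1} J. Dousse, A generalisation of a partition theorem of Andrews to overpartitions, arXiv:1405.0255.

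\bibitem{Dousse2} J. Dousse, A generalisation of a second partition theorem of Andrews to overpartitions, arXiv:1501.07478.

\bibitem{Dousse3} J. Dousse, Unification, refinements and companions of generalisations of Schur's theorem, arXiv:1606.09623.

\bibitem{FZ} D. Foata and D. Zeilberger, Graphical major indices, \emph{J. Comput. Appl. Math.} 68 (1996), 79--101.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, \emph{J. London Math. Soc.} (2) 20 (1979), 567--576.

\bibitem{Hoeffding} W. Hoeffding, A class of statistics with asymptotically normal distribution, \emph{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{Konan} I. Konan, Weighted words at degree two, I: Bressoud's algorithm as an energy transfer, arXiv:2001.10927.

\bibitem{Lovejoy} J. Lovejoy, A theorem on seven-colored overpartitions and its applications, \emph{Int. J. Number Theory} 1 (2005), 215--224.

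\bibitem{Lovejoy2} J. Lovejoy, Asymmetric generalizations of Schur's theorem, in \emph{Analytic Number Theory, Modular Forms and $q$-Hypergeometric Series}, Springer, 2017.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon, Superization and $(q,t)$-specialization in combinatorial Hopf algebras, arXiv:0803.1816.

\bibitem{RP} R. Raghavendra and Padmavathamma, Bressoud's generalization of Schur's theorem extension to overpartitions, as cited in~\cite{Dousse1}.

\bibitem{Schur} I. Schur, Zur additiven Zahlentheorie, \emph{Sitzungsber. Preuss. Akad. Wiss.} (1926), 488--495.

\bibitem{Stanley} R. P. Stanley, Ordered structures and partitions, \emph{Mem. Amer. Math. Soc.} 119 (1972).

\bibitem{Velenik} L. Velenik, An iterative-bijective approach to asymmetric generalizations of Schur's theorem, arXiv:2510.00846.

\end{thebibliography}

\end{document}
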